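\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\cK}{\mathsf{K}}
\newcommand{\cO}{\mathsf{O}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cov}{\mathrel{\lhd}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\non}{\mathrm{non}(\mathcal{N})}

\begin{document}

\title{Strong completeness for probability logic\\ with the universal quantifier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
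Keisler asked for a form of his probability logic that has the universal quantifier, and for a logic with the universal quantifier and quantifiers for inner and outer measure. We give calculi for both, with unrestricted nesting of quantifiers, and prove from the continuum hypothesis that they are strongly complete for countably additive measures. Some such hypothesis is necessary. Under Martin's axiom the completeness theorems are equivalent to the continuum hypothesis, and there is a finitary sentence whose validity is independent of ZFC.
\end{abstract}

\section{Introduction}

In 1977 Keisler \cite{Keisler77} introduced a logic for first-order structures that carry a probability measure. It has countable conjunctions and quantifiers saying that a formula holds with probability at least $r$. It lacks $\forall$ and $\exists$, since the projection of a measurable set need not be measurable. Its completeness theorem, due to Hoover \cite{Hoover78} and Keisler \cite{Keisler85}, passes from a finitely additive model to a countably additive one by the Loeb construction, which does not preserve the truth of formulas containing $\forall$. Two of the problems that close Keisler's survey \cite[Section 5]{Keisler85} concern this limitation. One is to develop a form of probability logic that has the universal quantifier. The other is to develop a logic that has the universal quantifier together with quantifiers for inner and outer measure.

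Ra\v{s}kovi\'c and Tanovi\'c \cite{RT90} proved a completeness theorem with both probability and first-order quantifiers when all relation symbols are unary. Baratella \cite{Baratella23} later axiomatized a finitary logic whose new quantifiers are interpreted by submeasures. He obtained completeness for outer measures when no such quantifier occurs in the scope of $\forall$ or $\exists$.

Other systems combine the two kinds of quantifier by saying less about the measure. Friedman's logic (see \cite{Steinhorn85}) only distinguishes null sets from non-null ones, and the logic of Goldbring and Towsner \cite{GT14} reads the inequalities approximately. As far as we know, no completeness theorem has been available for exact probabilities, countably additive measures, arbitrary signatures and arbitrary nesting.

In this paper we prove such theorems for both of Keisler's problems. We work in any countable fragment of the infinitary language, so the finitary language and the countable admissible fragments are included. Assuming the continuum hypothesis (CH), we show that the following calculi are strongly complete:
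\begin{itemize}
\item a calculus $\cK$, built on the axioms of Hoover and Keisler, for the structures whose definable sets are measurable for the completed product measures;
\item a calculus $\cO$, which uses auxiliary predicates, for inner and outer measure in arbitrary probability structures;
\item a calculus $\cC$, with no auxiliary symbols, for inner and outer measure quantifiers that bind one variable at a time.
\end{itemize}
We then exhibit a finitary sentence that has a model under CH and has no model if all sets of $\aleph_1$ reals are null. It follows that no calculus with an absolute notion of proof can be shown in ZFC to be sound and complete. It also follows, in ZFC, that our calculi derive exactly the consequences that hold in every forcing extension.

Section \ref{sec:prelim} fixes the syntax and the semantics. Section \ref{sec:calculi} defines the calculi, constructs their weak models and proves soundness. Its main step is an extension lemma for weak models, which takes the place of the Loeb construction. In Section \ref{sec:completeness} we iterate that lemma $\omega_1$ times and put a countably additive measure on the result. Section \ref{sec:independence} contains the independence theorem, and shows that Borel structures cannot be used in place of our models.

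\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Kechris} and \cite{Jech} for standard facts of descriptive set theory and forcing.

\subsection{Formulas and fragments}

Let $L$ be a countable signature of relation and constant symbols, with equality. Formulas are generated from the atomic ones by $\neg$, $\vee$ and $\exists x$, by disjunctions $\bigvee\Phi$ of countably infinite sets with finitely many free variables altogether, and by the \emph{probability quantifiers}
\[
\PP_{\bar x}\phi>r,\qquad \PP_{\bar x}\phi\geq r .
\]
Here $r$ is rational and $\bar x$ is a nonempty tuple of distinct variables, which become bound. The negations of these two formulas are written $\PP_{\bar x}\phi\leq r$ and $\PP_{\bar x}\phi<r$. The symbols $\top,\bot,\wedge,\to,\leftrightarrow,\bigwedge,\forall$ are the usual abbreviations. We identify formulas that differ only in the names of bound variables.

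A \emph{fragment} is a countable set $\F$ of formulas that contains the atomic formulas and is closed under subformulas, substitution of terms, $\neg$, $\vee$, $\exists$ and the probability quantifiers. The least fragment consists of the \emph{finitary} formulas, and every countable set of formulas lies in a fragment. A \emph{unary fragment} is defined in the same way, except that its probability quantifiers bind a single variable. Its relation symbols may have any arity.

\subsection{Product measures}

Let $\mu$ be a countably additive probability measure on a $\sigma$-algebra of subsets of $M$ that contains the singletons. We call $a\in M$ an \emph{atom} if $\mu\{a\}>0$, and a \emph{null point} otherwise. Let $\mu^n$ be the product measure on the product $\sigma$-algebra.

The diagonal need not belong to the product $\sigma$-algebra, so, as in \cite{Keisler85}, it has to be adjoined. Let $\Delta_n$ be the set of $n$-tuples in which some null point occurs twice. Every subset of $\Delta_n$ in the product $\sigma$-algebra is null. This follows by induction from Fubini's theorem, because the section of $\Delta_n$ at a tuple outside $\Delta_{n-1}$ is a finite set of null points. For $A\subseteq M^n$ put
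\[
\mu_n^*(A)=\inf\{\mu^n(B): B\supseteq A\setminus\Delta_n,\ B\text{ in the product $\sigma$-algebra}\}.
\]
Then $\mu_n^*$ extends $\mu^n$, and $\mu_1^*$ is the ordinary outer measure of $\mu$. Like the outer measure of $\mu^n$, the function $\mu_n^*$ is monotone, is continuous along increasing countable unions, and satisfies
\[
\mu_n^*(A\cup B)+\mu_n^*(A\cap B)\leq\mu_n^*(A)+\mu_n^*(B).
\]

We call $A\subseteq M^n$ \emph{measurable} if $\mu_n^*(A\sd B)=0$ for some $B$ in the product $\sigma$-algebra. In that case $\mu_n^*(A)=\mu^n(B)$. On the measurable sets $\mu_n^*$ is the completion of the measure $\mu^{(n)}$ of \cite{Keisler85}. In particular, the diagonal of $M^2$ has measure $\sum_a\mu\{a\}^2$.

\subsection{Models and validity}

A \emph{probability structure} is an $L$-structure together with a measure $\mu$ on its domain, as above. The connectives and $\exists$ have their usual meaning. The formula $\PP_{\bar x}\phi>r$ holds when $\mu_n^*(A)>r$, where $A$ is the set of values of the $n$-tuple $\bar x$ that satisfy $\phi$, and similarly for $\geq$. Satisfaction is thus defined for all formulas, with no assumption of measurability. The quantifier ``inner measure at least $r$'' is expressed by $\PP_{\bar x}\neg\phi\leq 1-r$.

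A probability structure is \emph{$\F$-measurable} if, for every $n$, each subset of $M^n$ defined with parameters by a formula of $\F$ is measurable. In such a structure the probability quantifiers of $\F$ refer to actual probabilities.

For a set of sentences $\Gamma\cup\{\phi\}$, we write $\Gamma\vDash\phi$ if $\phi$ holds in every probability structure satisfying $\Gamma$. We write $\Gamma\vDash_\F\phi$ if it holds in every $\F$-measurable one.

\section{Probability logics with the universal quantifier}\label{sec:calculi}

Fix a fragment or a unary fragment $\F$. Our calculi have one infinitary rule, which accounts for infinite disjunctions, for the Archimedean property and for continuity of the measure. Rules for these purposes are familiar in probability logic \cite{Hoover78,Goldblatt10}. We need them to be closed under existential and probability quantification.

We consider pairs $\theta\cov\Theta$ of a formula and a set of formulas of $\F$, with finitely many free variables altogether. The intended reading is that $\theta$ implies the disjunction of $\Theta$. The \emph{basic coverings} are
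\begin{gather*}
\textstyle\bigvee\Phi\cov\Phi,\\
(\PP_{\bar x}\phi>r)\cov\{\PP_{\bar x}\phi\geq s:s>r\},\qquad
(\PP_{\bar x}\phi<r)\cov\{\PP_{\bar x}\phi\leq s:s<r\}.
\end{gather*}
The \emph{coverings} form the least set of pairs that contains the basic ones, is closed under substitution of terms, and contains with $\theta\cov\Theta$ all the pairs
\begin{gather*}
(\psi\wedge\theta)\cov\{\psi\wedge\eta:\eta\in\Theta\},\qquad
(\psi\vee\theta)\cov\{\psi\vee\eta:\eta\in\Theta\},\qquad
\exists y\,\theta\cov\{\exists y\,\eta:\eta\in\Theta\},
\end{gather*}
\begin{equation}\label{eq:Pcov}
(\PP_{\bar x}\theta>r)\cov\{\PP_{\bar x}(\eta_1\vee\dots\vee\eta_k)>r: k\geq1,\ \eta_1,\dots,\eta_k\in\Theta\}.
\end{equation}
There are only countably many coverings.

It is convenient to write some axioms as equations or non-strict inequalities between expressions $\PP_{\bar x_1}\phi_1,\dots,\PP_{\bar x_k}\phi_k$. Such a condition describes a closed set $C\subseteq\mathbb R^k$. It stands for all the formulas
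\[
\neg\bigwedge_{i=1}^k(\PP_{\bar x_i}\phi_i>r_i\wedge\PP_{\bar x_i}\phi_i<s_i)
\]
such that the rational box $\prod_i(r_i,s_i)$ is disjoint from $C$.

The three calculi share the following axioms:
\begin{description}
\item[(A1)] the axioms of first-order logic with equality for all formulas of the fragment, and $\phi\to\bigvee\Phi$ for $\phi\in\Phi$;
\item[(A2)] $\PP_{\bar x}\phi>r\to\PP_{\bar x}\phi\geq r$; \ $\PP_{\bar x}\phi\geq r\to\PP_{\bar x}\phi>s$ for $s<r$; \ $\PP_{\bar x}\phi\geq0$; \ $\PP_{\bar x}\phi\leq1$; \ $\PP_{\bar x}\top\geq1$; \ $\PP_{\bar x}\bot\leq0$;
\item[(A3)] $\forall\bar x(\phi\to\psi)\to(\PP_{\bar x}\phi>r\to\PP_{\bar x}\psi>r)$;
\item[(A4)] $\PP_{\bar x}(\phi\vee\psi)+\PP_{\bar x}(\phi\wedge\psi)\leq\PP_{\bar x}\phi+\PP_{\bar x}\psi$;
\item[(A5)] $\PP_x(\phi\vee x=y)=\PP_x(\phi\wedge x\neq y)+\PP_x(x=y)$.
\end{description}
Their rules are Modus Ponens, Generalization and, for each covering $\theta\cov\Theta$,
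\begin{equation}\tag{Cov}
\frac{\chi\vee\neg\eta\ :\ \eta\in\Theta}{\chi\vee\neg\theta}.
\end{equation}

\paragraph{The calculus $\cK$.} For a fragment $\F$ we add the following axioms, taken from \cite{Hoover78,Keisler85}:
\begin{description}
\item[(K1)] $\PP_{\bar x}\phi+\PP_{\bar x}\neg\phi=1$;
\item[(K2)] $\PP_{\bar x}\phi=\PP_{\bar y}\phi$, where $\bar y$ is a permutation of $\bar x$;
\item[(K3)] $\PP_{\bar x}(\PP_{\bar y}\phi\geq s)\geq r\to\PP_{\bar x\bar y}\phi\geq rs$, where $r,s\geq0$;
\item[(K4)] $\PP_x\bigl(\PP_y\bigl(\PP_{\bar z}(\phi(x,\bar z)\leftrightarrow\phi(y,\bar z))\geq r\bigr)>0\bigr)\geq1$, where $r<1$ and $y$ is a new variable.
\end{description}

\paragraph{The calculus $\cC$.} For a unary fragment $\F$ we add instead the inequalities of Choquet \cite{Choquet54}:
\begin{description}
\item[(C)] $\displaystyle\sum_{I\subseteq\{1,\dots,k\}}(-1)^{|I|+1}\,\PP_x\Bigl(\phi\vee\bigvee_{i\in I}\psi_i\Bigr)\geq0$, for $k\geq1$.
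\end{description}
Fagin and Halpern \cite{FH91} used their duals to axiomatize inner measure in the propositional case.

\paragraph{The calculus $\cO$.} Let $\F$ be a fragment. For each formula $\phi(\bar x,\bar z)$ of $\F$, with $\bar x=(x_1,\dots,x_n)$, and each rational $r>0$, take new relation symbols $H_{j,i}(x,\bar z)$ for $j\in\omega$ and $1\leq i\leq n$. Put
\[
\rho_k=\bigvee_{j\leq k}\bigwedge_{i=1}^nH_{j,i}(x_i,\bar z),\qquad
\delta_n=\bigvee_{i<j\leq n}\bigl(x_i=x_j\wedge\PP_y(y=x_i)\leq0\bigr).
\]
The calculus $\cO$ has the common axioms and rules over the fragment $\F^+$ generated by $\F$ and all these symbols. It has the further axioms
\begin{description}
\item[(O1)] $\PP_{\bar x}(\psi_1\wedge\dots\wedge\psi_n)\leq\prod_i\PP_{x_i}\psi_i$, where $\psi_i\in\F^+$ and $x_j$ is not free in $\psi_i$ for $j\neq i$;
\item[(O2)] $\PP_{\bar x}\delta_n\leq0$;
\item[(O3)] $\PP_xH_{j,i}+\PP_x\neg H_{j,i}=1$ and $\PP_{\bar x}\rho_k\leq r$;
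\end{description}
and the further basic coverings
\begin{equation}\label{eq:Hcov}
(\PP_{\bar x}\phi<r\wedge\phi\wedge\neg\delta_n)\cov\{\rho_k:k\in\omega\}.
\end{equation}

For a set of sentences $\Gamma$, we write $\Gamma\vdash_\cK\phi$ if $\phi$ belongs to the least set that contains $\Gamma$ and the axioms of $\cK$ and is closed under the rules. We define $\vdash_\cC$ and $\vdash_\cO$ likewise, and use $\vdash$ for any of the three.

\subsection{Weak models}

Fix one of the calculi. In this subsection, formulas are those of its fragment. A \emph{weak model} consists of a nonempty set $M$, an interpretation of the constants and, for each formula, a set of satisfying assignments of its free variables. We require that
\begin{itemize}
\item equality, $\neg$, $\vee$, $\exists$ and substitution obey the usual clauses for satisfaction;
\item all assignments satisfy the axioms;
\item for each covering $\theta\cov\Theta$, an assignment that satisfies $\theta$ satisfies some member of $\Theta$.
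\end{itemize}
Infinite disjunctions then have their usual meaning too. An extension of weak models is \emph{elementary} if it preserves the satisfaction of all formulas. The union of an elementary chain is a weak model that is an elementary extension of each member.

\emph{Definable} will mean definable with parameters. If $A\subseteq M^n$ is defined by $\phi(\bar x,\bar b)$, put
\[
m(A)=\sup\{r:\PP_{\bar x}\phi(\bar x,\bar b)>r\text{ holds in }M\}.
\]
By (A3) this depends only on $A$. By (A2) and the basic coverings, $\PP_{\bar x}\phi>r$ holds if and only if $m(A)>r$, and $\PP_{\bar x}\phi\geq r$ holds if and only if $m(A)\geq r$. Hence the values of $m$ satisfy the equations and inequalities listed as axioms. In particular $m$ is monotone and finitely subadditive, $m(\emptyset)=0$ and $m(M^n)=1$. We use the same letter for a definable set and for its interpretation in an elementary extension, where it has the same value.

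\subsubsection{Existence and extension of weak models}

If we regard each formula as a relation symbol, the first two requirements on a weak model form a countable first-order theory $T_0$. Modulo $T_0$, every first-order formula is equivalent to a formula of the fragment, and by (A1) first-order derivations from $T_0$ can be carried out in the calculus. The third requirement says that the countably many types $\{\theta\}\cup\{\neg\eta:\eta\in\Theta\}$ are omitted.

The Henkin--Orey omitting types theorem \cite[Section 2.2]{CK} therefore gives the following. Let $S\supseteq T_0$ be a consistent first-order theory, possibly with countably many new constants. Suppose that for each covering $\theta\cov\Theta$ in the variables $\bar y$ and each $\psi(\bar y)$,
\begin{equation}\label{eq:ott}
\text{if $S+\exists\bar y(\psi\wedge\theta)$ is consistent, then so is $S+\exists\bar y(\psi\wedge\eta)$ for some $\eta\in\Theta$.}
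\end{equation}
Then $S$ holds in a countable weak model.

\begin{lemma}\label{lem:henkin}
If $\Gamma\cup\{\phi\}$ is a set of sentences and $\Gamma\nvdash\phi$, then $\Gamma\cup\{\neg\phi\}$ has a countable weak model.
\end{lemma}
\begin{proof}
Let $S$ be the set of sentences $\chi$ such that $\Gamma\vdash\phi\vee\chi$. It contains $\Gamma$ and $\neg\phi$, is closed under first-order consequence modulo $T_0$, and does not contain $\bot$. Suppose that $\neg\exists\bar y(\psi\wedge\eta)\in S$ for all $\eta\in\Theta$. Then $\Gamma\vdash(\phi\vee\neg\psi)\vee\neg\eta$ for all $\eta\in\Theta$. By (Cov) we get $\Gamma\vdash(\phi\vee\neg\psi)\vee\neg\theta$, so $\neg\exists\bar y(\psi\wedge\theta)\in S$. This proves \eqref{eq:ott}.
\end{proof}

A \emph{task} of arity $n$ over $M$ is a pair $(A,(B_k)_{k\in\omega})$, where $A$ and $B_0\subseteq B_1\subseteq\cdots$ are definable subsets of $M^n$ and $\sup_km(B_k)<m(A)$. A tuple \emph{solves} the task if it lies in $A\setminus\bigcup_kB_k$. A sequence $(E_k)$ of definable subsets of $M^n$ is \emph{summable} if $\sum_km(E_k)<\infty$. The proof of the next lemma follows the pattern of Choquet's capacitability argument.

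\begin{lemma}\label{lem:extension}
Let $M$ be a countable weak model. Every task over $M$ has a solution in a countable elementary extension of $M$. Given countably many summable sequences of the same arity as the task, the solution can be chosen to lie in only finitely many terms of each.
\end{lemma}
\begin{proof}
Let the task be $(A,(B_k))$. Remove finitely many terms from each of the summable sequences, so that the values of all the remaining terms add up to less than $m(A)-\sup_km(B_k)$. Adding these terms one at a time to the sets $B_k$ gives another task, by subadditivity. So it is enough to prove the first assertion.

Fix a rational $s$ with $\sup_km(B_k)\leq s<m(A)$. Enumerate as $\theta_j\cov\Theta_j$, $j\in\omega$, the coverings in which the free variables other than $\bar x$ have been given values in $M$. We construct definable sets $A=A_0\supseteq A_1\supseteq\cdots$ with $m(A_j)>s$. If $\alpha(\bar x)$ defines $A_j$, then
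\[
\bigl(\alpha\wedge(\neg\theta_j\vee\theta_j)\bigr)\cov\{\alpha\wedge(\neg\theta_j\vee\eta):\eta\in\Theta_j\}
\]
is a covering with parameters whose left side defines $A_j$. By \eqref{eq:Pcov} there are $\eta_1,\dots,\eta_k\in\Theta_j$ such that
\[
\alpha\wedge(\neg\theta_j\vee\eta_1\vee\dots\vee\eta_k)
\]
defines a set of value greater than $s$. Let this set be $A_{j+1}$.

The sets $A_j\setminus B_j$ decrease, and they are nonempty because $m(A_j)>m(B_j)$. Let $p$ be an ultrafilter on the definable subsets of $M^n$ that contains all of them. Since $A_{j+1}\in p$, if $p$ contains the set defined by $\theta_j$, then it contains the set defined by some member of $\Theta_j$.

Take new constants $\bar c$, and let $S$ consist of the sentences $\psi(\bar c)$, with parameters in $M$, such that $\psi(\bar x)$ defines a member of $p$. This is a complete consistent first-order theory that contains all sentences true in $M$. It satisfies \eqref{eq:ott}, because each pair
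\[
\exists\bar y(\psi(\bar x,\bar y)\wedge\theta)\cov\{\exists\bar y(\psi(\bar x,\bar y)\wedge\eta):\eta\in\Theta\}
\]
occurs in our enumeration. A countable weak model of $S$ is an elementary extension of $M$ in which $\bar c$ solves the task.
\end{proof}

\subsubsection{Properties of the values}

\begin{lemma}\label{lem:algebra}
In a weak model, the definable sets $A\subseteq M^n$ with $m(A)+m(M^n\setminus A)=1$ form an algebra $\mathcal A_n$, and $m$ is finitely additive on $\mathcal A_n$.
\end{lemma}
\begin{proof}
Let $A,B\in\mathcal A_n$. Add the instance of (A4) for $A,B$ to the instance for their complements. This shows that the values of $A\cup B$, $A\cap B$ and their complements add up to at most $2$. The values of any definable set and its complement add up to at least $1$. Hence $A\cup B$ and $A\cap B$ are in $\mathcal A_n$, and both instances of (A4) are equalities.
\end{proof}

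In a weak model of $\cK$, the algebra $\mathcal A_n$ contains all definable subsets of $M^n$. We can then integrate uniform limits of definable step functions with respect to $m$. We write $D_{\bar a}$ for the section of $D$ at $\bar a$.

\begin{lemma}\label{lem:fubini}
Let $M$ be a weak model of $\cK$ and let $D\subseteq M^{k+l}$ be definable. Then
\[
m(D)=\int m(D_{\bar a})\,dm(\bar a),
\]
where $\bar a$ ranges over any chosen $k$ of the coordinates.
\end{lemma}
\begin{proof}
By (K2) we may use the first $k$ coordinates. For $q\geq1$, the definable sets
\[
A_i=\{\bar a:i/q\leq m(D_{\bar a})<(i+1)/q\},\qquad 0\leq i\leq q,
\]
partition $M^k$. So the integral exists. By (K3), $m(D\cap(A_i\times M^l))\geq(i/q)\,m(A_i)$. Summing over $i$ and letting $q$ grow, we find that $m(D)$ is at least the integral. The same inequality for the complement of $D$ gives equality.
\end{proof}

A \emph{definable rectangle} is a product of definable subsets of $M$.

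\begin{lemma}\label{lem:rectangles}
Let $M$ be a weak model of $\cK$ and let $D\subseteq M^n$ be definable. There are finite unions $R$ of definable rectangles with $m(D\sd R)$ arbitrarily small.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Fix a rational $\varepsilon\in(0,1)$ and let
\[
E=\{(a,b)\in M^2:m(D_a\sd D_b)\leq\varepsilon\}.
\]
This relation is definable and symmetric. By (K4), the set $\{a:m(E_a)>0\}$ has value $1$. Applying \eqref{eq:Pcov} to the second basic covering, we find a rational $\delta>0$ such that $G=\{a:m(E_a)\geq\delta\}$ has value greater than $1-\varepsilon$.

Let $A\subseteq G$ be definable. By Lemma \ref{lem:fubini}, used in both orders,
\[
\int m(A\cap E_b)\,dm(b)=m(E\cap(A\times M))\geq\delta\,m(A).
\]
So $m(A\cap E_b)\geq\delta\,m(A)/2$ for some $b\in M$. Start with $A=G$, remove $A\cap E_b$, and repeat. The value of what remains tends to $0$. After finitely many steps we have disjoint definable sets $A_i\subseteq E_{b_i}$ whose union has value greater than $1-\varepsilon$. By Lemma \ref{lem:fubini},
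\[
m\Bigl(D\sd\bigcup_i(A_i\times D_{b_i})\Bigr)\leq2\varepsilon .
\]
Approximating each $D_{b_i}$ within $\varepsilon$ by the inductive hypothesis gives $R$ with $m(D\sd R)\leq3\varepsilon$.
\end{proof}

\subsection{Soundness}

\begin{lemma}\label{lem:sound}
Let $\Gamma\cup\{\phi\}$ be a set of sentences of $\F$. If $\Gamma\vdash_\cK\phi$, then $\Gamma\vDash_\F\phi$. If $\Gamma\vdash_\cO\phi$ or $\Gamma\vdash_\cC\phi$, then $\Gamma\vDash\phi$.
\end{lemma}
\begin{proof}
Axioms (A1)--(A5) and the three common basic coverings hold in every probability structure. The operations on coverings preserve their truth. For \eqref{eq:Pcov} this is the continuity of $\mu_n^*$ along increasing unions. Hence (Cov) is sound whenever the basic coverings hold.

For (C), recall that a finite union of measurable hulls is a measurable hull of the union. If $H$ and $H_i$ are hulls of the sets defined by $\phi$ and $\psi_i$, the sum in (C) equals $\mu(\bigcap_iH_i\setminus H)$ by inclusion and exclusion.

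Axioms (O1) and (O2) are immediate from the definition of $\mu_n^*$. We interpret the symbols attached to $\phi$ and $r$ as follows. If $\phi(\bar x,\bar b)$ defines a set $D$ with $\mu_n^*(D)<r$, cover $D\setminus\Delta_n$ by countably many measurable rectangles of total measure less than $r$, and let the sets $H_{j,i}(\cdot,\bar b)$ be their sides. Otherwise let these sets be empty. This expansion satisfies (O3) and \eqref{eq:Hcov}.

Finally, consider an $\F$-measurable structure. Axioms (K1) and (K2) are clear. If $D\subseteq M^{k+l}$ is measurable, then $D\sd B\subseteq Z\cup\Delta_{k+l}$ for some $B$ and some null $Z$ in the product $\sigma$-algebra. For $\bar a\notin\Delta_k$, the section of $\Delta_{k+l}$ at $\bar a$ is the union of $\Delta_l$ and a null set. So $\mu_l^*(D_{\bar a}\sd B_{\bar a})=0$ for almost all $\bar a$, and it is enough to check (K3) and (K4) for $B$. Fubini's theorem gives (K3).

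For (K4), the sections $B_a$ lie in a countably generated $\sigma$-algebra. Hence there are countably many sets $C_j$ such that the measurable sets
\[
\{a:\mu^l(B_a\sd C_j)<(1-r)/2\}
\]
cover $M$. Almost every $a$ belongs to one of these sets that has positive measure, and (K4) follows.
\end{proof}

\section{Completeness}\label{sec:completeness}

We assume CH throughout this section. We say that a probability measure $\mu$ on a weak model $N$ \emph{realizes} $N$ if singletons are measurable and $\mu_n^*(D)=m(D)$ for every $D\subseteq N^n$ defined with parameters by a formula of $\F$. For a unary fragment this is required only for $n=1$.

We shall show that every countable weak model has an elementary extension that is realized by a measure. The extensions are unions of chains of length $\omega_1$, as in Keisler's completeness proof for the quantifier ``there are uncountably many'' \cite{Keisler70}.

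\begin{lemma}\label{lem:chain}
Every countable weak model has an elementary extension $N$ of size at most $\aleph_1$ in which, for all definable $A$ and $B_0\subseteq B_1\subseteq\cdots$,
\begin{equation}\label{eq:cont}
A\subseteq\bigcup_kB_k\quad\text{implies}\quad m(A)\leq\sup_km(B_k).
\end{equation}
\end{lemma}
\begin{proof}
We build an elementary chain $(M_\alpha)_{\alpha<\omega_1}$ of countable weak models with domains contained in $\omega_1$. We start from the given model and take unions at limits. By CH there are $\aleph_1$ countable sequences of formulas with parameters in $\omega_1$. List them in order type $\omega_1$, each occurring unboundedly often.

If the $\alpha$th sequence defines a task over $M_\alpha$, use Lemma \ref{lem:extension} to obtain $M_{\alpha+1}$ and a solution $\bar a_\alpha$ in it. Otherwise do the same for the task with $A=M_\alpha$ and all $B_k$ empty. Let $N$ be the union of the chain. A task over $N$ has countably many parameters, so it is a task over all sufficiently late $M_\alpha$. It is therefore solved by $\bar a_\alpha$ for unboundedly many $\alpha$. This gives \eqref{eq:cont}.
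\end{proof}

For $\cK$ we must also make the definable relations measurable in the product. We do so by concentrating the measure on a sufficiently generic sequence of points.

\begin{lemma}\label{lem:K}
Every countable weak model of $\cK$ has an elementary extension that is realized by a measure.
\end{lemma}
\begin{proof}
We repeat the construction of Lemma \ref{lem:chain} with tasks of arity $1$ only, and put a further requirement on the solutions $a_\alpha$.

Consider a formula with parameters that defines an $n$-ary relation $D$, and let $\beta(D)$ be the first stage at which its parameters are present. At that stage use Lemma \ref{lem:rectangles} to fix finite unions $R_k$ of definable rectangles, for $k\geq1$, such that
\[
m(Z_k)\leq2^{-k(n+1)},\qquad\text{where } Z_k=D\sd R_k .
\]
Let $\bar b$ assign elements to a set $I\subseteq\{1,\dots,n\}$ of coordinates. Call $\bar b$ \emph{good} for $D$ if
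\[
m((Z_k)_{\bar b})\leq2^{-k(n+1-|I|)}\quad\text{for all but finitely many }k.
\]
When $|I|=n$, the left side means $1$ if $\bar b\in Z_k$ and $0$ otherwise. Thus the empty assignment is good, and a good $n$-tuple lies in only finitely many $Z_k$.

If $\bar b$ is good and $i\notin I$, let $\bar bc$ denote the extension of $\bar b$ that assigns $c$ to $i$, and put
\[
E_k=\{c:m((Z_k)_{\bar bc})>2^{-k(n-|I|)}\}.
\]
These sets are definable. By Lemma \ref{lem:fubini} and Markov's inequality, $m(E_k)\leq2^{-k}$ for all but finitely many $k$. So $(E_k)$ is summable, and $\bar bc$ is good whenever $c$ lies in only finitely many $E_k$.

There are countably many choices of $D$, $\bar b$ and $i$ over $M_\alpha$. Using Lemma \ref{lem:extension}, we require $a_\alpha$ to lie in only finitely many terms of each of the resulting sequences. Filling in coordinates in increasing order of the indices, we obtain:
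\begin{equation}\label{eq:good}
\text{if $\alpha_1,\dots,\alpha_n\geq\beta(D)$ are distinct, then $(a_{\alpha_1},\dots,a_{\alpha_n})$ is good for $D$.}
\end{equation}

Let $N$ be the union of the chain and let $X=\{a_\alpha:\alpha<\omega_1\}$. Every task of arity $1$ has a solution in $X$. So, for definable subsets $A$ and $B_0\subseteq B_1\subseteq\cdots$ of $N$, the inclusion $A\cap X\subseteq\bigcup_kB_k$ implies $m(A)\leq\sup_km(B_k)$. It follows that $A\cap X\mapsto m(A)$ is well defined and countably additive on the algebra of traces of definable sets. Extend it to a measure on $X$ by Carath\'eodory's theorem, and let $\mu$ be the image of this measure under the inclusion of $X$ in $N$.

Then $\mu(X)=1$, and $\mu(A)=m(A)$ for every definable $A\subseteq N$, including the singletons. By Lemma \ref{lem:fubini} and additivity, $\mu^n$ and $m$ agree on finite unions of definable rectangles.

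Now fix a definable $D\subseteq N^n$ and let $Y=\{a_\alpha:\alpha\geq\beta(D)\}$. If $a$ is an atom, then $\{a\}$ together with the constant sequence $\emptyset$ is a task, so $a=a_\alpha$ for unboundedly many $\alpha$. Hence $X\setminus Y$ is a countable set of null points, and $\mu(Y)=1$.

In a tuple of $Y^n\setminus\Delta_n$ only atoms can be repeated. Such a tuple can therefore be written with distinct indices, as in \eqref{eq:good}, and lies in only finitely many of the sets $D\sd R_k$. So $D$ agrees with $B=\limsup_kR_k$ on $Y^n\setminus\Delta_n$, and $\mu_n^*(D\sd B)=0$.

Finally, $\sum_k\mu^n(R_k\sd R_{k+1})\leq\sum_k(m(Z_k)+m(Z_{k+1}))<\infty$. So the indicator functions of the $R_k$ converge almost everywhere to that of $B$, and
\[
\mu_n^*(D)=\mu^n(B)=\lim_k\mu^n(R_k)=\lim_km(R_k)=m(D).
\]
Note that we have also shown $D$ to be measurable.
\end{proof}

\begin{lemma}\label{lem:O}
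Every weak model $N$ of $\cO$ that satisfies \eqref{eq:cont} is realized by a measure.
\end{lemma}
\begin{proof}
By \eqref{eq:cont}, $m$ is countably additive on the algebra $\mathcal A_1$ of Lemma \ref{lem:algebra}. Let $\mu$ be its extension to the generated $\sigma$-algebra. By (A5) with $\phi=\top$, the singletons belong to $\mathcal A_1$. Hence $\delta_n$ defines $\Delta_n$.

Let $\mathcal R_n$ be the algebra of finite unions of rectangles with sides in $\mathcal A_1$. By (O1), a cylinder over a set $A\in\mathcal A_1$ has value at most $m(A)$, and its complement has value at most $1-m(A)$. So these cylinders belong to $\mathcal A_n$, and $\mathcal R_n\subseteq\mathcal A_n$.

Given a rectangle with sides in $\mathcal A_1$, complement its sides in all possible ways. The resulting $2^n$ rectangles partition $N^n$, and $m\leq\mu^n$ on each of them by (O1). Both functions add up to $1$ over the partition, so they are equal on each piece. Thus $m=\mu^n$ on $\mathcal R_n$.

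Since $\mathcal R_n$ generates the product $\sigma$-algebra, $\mu_n^*(D)$ is the infimum of $\sup_km(R_k)$ over the increasing sequences $(R_k)$ in $\mathcal R_n$ that cover $D\setminus\Delta_n$. Let $D$ be defined by a formula of $\F$. For any such sequence, (O2) and \eqref{eq:cont} give
\[
m(D)=m(D\setminus\Delta_n)\leq\sup_km(R_k).
\]
So $m(D)\leq\mu_n^*(D)$. Conversely, for each rational $r>m(D)$, axiom (O3) and the covering \eqref{eq:Hcov} provide such a sequence with $\sup_km(R_k)\leq r$.
\end{proof}

In $\cC$ no symbols name the measurable covers, and we have to construct them. We use Choquet's representation of a capacity by a random set \cite{Choquet54}.

\begin{lemma}\label{lem:C}
Every weak model $N$ of $\cC$ that has size at most $\aleph_1$ and satisfies \eqref{eq:cont} is realized by a measure.
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the algebra of definable subsets of $N$. The set $T=\{a:m\{a\}>0\}$ is definable, and it is countable by (A5). Put $m'(A)=m(A\setminus T)$. By (A5) and \eqref{eq:cont},
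\begin{equation}\label{eq:split}
m(A)=m'(A)+\sum_{a\in A}m\{a\}.
\end{equation}
The function $m'$ is monotone and subadditive, satisfies (C) and \eqref{eq:cont}, and vanishes on finite sets.

Let $\Omega$ be the compact space of maps $h:\mathcal D\to\{0,1\}$ such that $h(\emptyset)=0$, $h(N)=1$ and $h(A\cup B)=\max(h(A),h(B))$. Put $[A]=\{h:h(A)=1\}$. Each $a\in N$ gives a point $h_a\in\Omega$, where $h_a(A)=1$ if and only if $a\in A$. The space $\Omega$ is closed under pointwise maxima of two elements.

There is a finite measure $\nu$, on the $\sigma$-algebra generated by the clopen subsets of $\Omega$, such that $\nu[A]=m'(A)$ for all $A\in\mathcal D$. To see this, take a partition of $N$ into nonempty definable sets $A_1,\dots,A_q$. For nonempty $J\subseteq\{1,\dots,q\}$, give the nonempty clopen set $\{h:h(A_j)=1\Leftrightarrow j\in J\}$ the weight
\[
\sum_{I\subseteq J}(-1)^{|I|+1}\,m'\Bigl(\bigcup_{j\notin J}A_j\cup\bigcup_{j\in I}A_j\Bigr).
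\]
This is nonnegative by (C). By M\"obius inversion, these are the unique weights that give $[A]$ the value $m'(A)$ for every union $A$ of the $A_j$. They are therefore compatible with refinement of the partition, and define a finitely additive measure on the clopen sets. By compactness it extends to the required $\nu$.

A \emph{request} is a pair $(A,Q)$, where $A\in\mathcal D$ and $Q\subseteq[A]$ is a countable intersection of clopen sets with $\nu(Q)>0$.

\begin{claim}
For each request $(A,Q)$ there are uncountably many $a\in A$ such that $h\geq h_a$ for some $h\in Q$.
\end{claim}
\begin{proof}
Choose a countable subalgebra $\mathcal D_0\ni A$ of $\mathcal D$ such that membership of $h$ in $Q$ depends only on the restriction of $h$ to $\mathcal D_0$. Let
\[
\mathcal J=\{B\in\mathcal D_0:[B]\cap Q=\emptyset\}.
\]
This family is closed under finite unions. For $B\in\mathcal J$ we have $[A\cap B]\subseteq[A]\setminus Q$, so $m'(A\cap B)\leq m'(A)-\nu(Q)$. The same bound holds after adding finitely many points to $A\cap B$. By \eqref{eq:cont} for $m'$, the set $A\setminus\bigcup\mathcal J$ is uncountable.

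Let $a$ belong to this set. The compact sets $[B]\cap Q$ with $a\in B\in\mathcal D_0$ are nonempty and directed downwards, so they have a common point $h$. Then $\max(h,h_a)$ agrees with $h$ on $\mathcal D_0$, and hence belongs to $Q$.
\end{proof}

By CH there are at most $\aleph_1$ requests. By the claim we can recursively assign distinct points $a\in A$ to the requests $(A,Q)$, together with values $\kappa(a)\in Q$ such that $\kappa(a)\geq h_a$. For all other $a\in N$ put $\kappa(a)=h_a$. Then $A\subseteq\kappa^{-1}[A]$ for all $A\in\mathcal D$. Moreover, $\kappa(A)$ meets every subset of $[A]$ of positive measure, since each such set contains a countable intersection of clopen sets that has positive measure.

Taking $A=N$, we see that $\mu'(\kappa^{-1}Y)=\nu(Y)$ is a well-defined measure on $N$. If $A\subseteq\kappa^{-1}Y$, then $[A]\setminus Y$ is null. So every $A\in\mathcal D$ has outer measure $\nu[A]=m'(A)$ with respect to $\mu'$. In particular, singletons are null for the completion of $\mu'$.

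Add to this completion a point mass $m\{a\}$ at each $a\in T$. Since $T$ is $\mu'$-null, the outer measure of $A\in\mathcal D$ becomes $m'(A)+\sum_{a\in A}m\{a\}$. By \eqref{eq:split}, the resulting measure realizes $N$.
\end{proof}

\begin{theorem}[Completeness]\label{thm:completeness}
Assume CH, and let $\Gamma\cup\{\phi\}$ be a set of sentences of $\F$.
\begin{enumerate}
\item If $\F$ is a fragment, then $\Gamma\vdash_\cK\phi\iff\Gamma\vDash_\F\phi$.
\item If $\F$ is a fragment, then $\Gamma\vdash_\cO\phi\iff\Gamma\vDash\phi$.
\item If $\F$ is a unary fragment, then $\Gamma\vdash_\cC\phi\iff\Gamma\vDash\phi$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications from left to right are Lemma \ref{lem:sound}. Suppose that $\Gamma\nvdash\phi$. By Lemma \ref{lem:henkin}, $\Gamma\cup\{\neg\phi\}$ has a countable weak model. By Lemmas \ref{lem:chain}--\ref{lem:C}, this has an elementary extension $N$ that is realized by a measure $\mu$.

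The atomic formulas of $L$ make $(N,\mu)$ a probability structure. By induction, each formula of $\F$ is satisfied by the same assignments in this structure as in the weak model. The step for the probability quantifiers is the equation $\mu_n^*(D)=m(D)$. So $(N,\mu)$ satisfies $\Gamma$ and $\neg\phi$. In the first case it is $\F$-measurable, by the proof of Lemma \ref{lem:K}.
\end{proof}

\begin{remark}
A set $A\subseteq M^n$ is measurable if and only if $\mu_n^*(A)+\mu_n^*(M^n\setminus A)=1$. So the second part also covers any semantics that requires measurability only of certain formulas of $\F$, such as those without $\forall$ and $\exists$. One adds to $\Gamma$ the universal closures of the corresponding instances of (K1).
\end{remark}

\section{Independence}\label{sec:independence}

Let $\non$ be the least size of a set of reals that is not Lebesgue null. Martin's axiom implies that $\non=2^{\aleph_0}$. Kuyper and Terwijn \cite{KT13} have used Martin's axiom to bound the size of models of a probability logic from below. We shall write a sentence that forces a non-null set of reals to have size at most $\aleph_1$.

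The obvious way to do this is to order the set with countable initial segments. But by Fubini's theorem such an order is not measurable, and we want a model in which all definable sets are measurable. We use instead Kuratowski's characterization of $\aleph_1$ by free sets \cite{Kuratowski51}, applied to a null set that maps onto the given one.

The signature has unary symbols $X,W$, binary symbols $E,C,f$, and a quaternary symbol $R$. Write $\At(a)$ for $\PP_z(z=a)>0$. Let $\sigma$ be the conjunction of the following finitary sentences:
\begin{enumerate}
\item[(S1)] $\PP_xX(x)>0$, and no element of $X$ satisfies $\At$.
\item[(S2)] If $\At(a)$, then $\PP_xE(x,a)\leq\frac12$ and $\PP_x\neg E(x,a)\leq\frac12$.
\item[(S3)] For distinct $x,y\in X$ there is $a$ with $\At(a)$ and $\neg(E(x,a)\leftrightarrow E(y,a))$.
\item[(S4)] $f$ is the graph of a function from $W$ onto $X$.
\item[(S5)] For all $w,v,a$ there is at most one $u$ with $R(w,v,a,u)$. For all $w,v\in W$ there is $b$ such that
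\[
\PP_zC(z,b)<\tfrac12\quad\text{and}\quad\forall a\,\forall u\,\bigl(R(w,v,a,u)\to\PP_z(C(z,b)\vee z=a)\geq\tfrac12\bigr).
\]
\item[(S6)] Any three distinct elements of $W$ can be listed as $w,v,u$ so that $\exists a\,R(w,v,a,u)$.
\end{enumerate}
Each probability quantifier in $\sigma$ binds one variable and is applied to a quantifier-free formula.

\begin{lemma}\label{lem:nomodel}
If $\non>\aleph_1$, then no probability structure satisfies $\sigma$.
\end{lemma}
\begin{proof}
Suppose that $(M,\mu)$ does. For $w,v\in W$ let $g(w,v)=\{u\in W:\exists a\,R(w,v,a,u)\}$, and take $b$ as in (S5). Every $a$ for which $R(w,v,a,u)$ holds for some $u$ has mass at least $\frac12-\mu_1^*(C(\cdot,b))>0$. There are finitely many such $a$, so $g(w,v)$ is finite.

Suppose that $|W|>\aleph_1$. Take $W_1\subseteq W$ of size $\aleph_1$ and closed under $g$, a countably infinite $W_0\subseteq W_1$, and $u\in W\setminus W_1$. Choose $v\in W_1\setminus W_0$ outside $g(w,u)\cup g(u,w)$ for all $w\in W_0$. Then choose $w\in W_0$ outside $g(u,v)\cup g(v,u)$. These three points contradict (S6). Hence $|X|\leq|W|\leq\aleph_1$.

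Let $T$ be the countable set of atoms, and let $e:M\to2^T$ record the truth values of $E(x,a)$. By (S2), $e$ is measurable for the completion of $\mu$. Let $\nu$ be the image measure, and let $P$ be the countable set of its atoms. The nonatomic part of $\nu$ is zero or Borel isomorphic to a multiple of Lebesgue measure on $[0,1]$. Since $|X|<\non$, the set $e(X)\setminus P$ is $\nu$-null. So $X\setminus e^{-1}P$ is $\mu$-null.

By (S3) and (S1), $X\cap e^{-1}P$ is a countable set of null points. Thus $X$ is null, contrary to (S1).
\end{proof}

The model of $\sigma$ under CH has two ingredients. The first is a Sierpi\'nski set on whose powers projection produces nothing new; compare the constructions of Miller \cite{Miller90}. Let $\lambda$ be the uniform measure on $2^\omega$. For $X\subseteq2^\omega$, a subset of $X^k$ is \emph{relatively Borel} if it is the trace of a Borel set.

\begin{lemma}\label{lem:sierpinski}
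Assume CH. There is a set $X\subseteq2^\omega$ of size $\aleph_1$ that meets every Borel set of positive measure, and such that the projection to $X^k$ of a relatively Borel subset of $X^{k+1}$ is relatively Borel.
\end{lemma}
\begin{proof}
List the Borel subsets of $2^\omega$ of positive measure as $(P_\alpha)_{\alpha<\omega_1}$, and the null Borel subsets of the finite powers of $2^\omega$ as $(Z_\alpha)_{\alpha<\omega_1}$. We choose distinct points $x_\alpha\in P_\alpha$.

At stage $\alpha$, consider the countably many null sets obtained from a set $Z_\beta$, $\beta\leq\alpha$, by fixing some coordinates (possibly none) at earlier points. We require each of them to remain null when any one further coordinate is fixed at $x_\alpha$. If no coordinates remain, null means empty. By Fubini's theorem almost every point meets this requirement.

Let $X=\{x_\alpha:\alpha<\omega_1\}$. By construction, no tuple of distinct points with indices at least $\beta$ lies in $Z_\beta$.

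We prove the assertion on projections by induction on $k$, the case $k=0$ being trivial. Let $B\subseteq(2^\omega)^{k+1}$ be Borel. The set $B^+=\{\bar x:\lambda(B_{\bar x})>0\}$ is Borel, and $Z=B\setminus(B^+\times2^\omega)$ is null. The projection of $B\cap X^{k+1}$ is the union of $B^+\cap X^k$ and the projection of $Z\cap X^{k+1}$.

Write the coordinates as $(t_1,\dots,t_k,y)$. The set $Z\cap X^{k+1}$ is the union of countably many pieces, each cut out by one equation $y=c$, $y=t_i$, $t_i=c$ or $t_i=t_j$, where $c\in X$ and $i\neq j$. In the first two cases the projection of the piece is obtained by substitution. In the last two we eliminate $t_i$ and use the inductive hypothesis.
\end{proof}

The second ingredient is an amalgamation construction of the kind used by Laskowski and Shelah \cite{LS93} and by Hjorth \cite{Hjorth02}. Let $g$ assign a finite sequence of elements of a set $W$ to each pair in $W^2$. A subset is \emph{closed} if, along with $w$ and $v$, it contains the entries of $g(w,v)$. We call $(W,g)$ a \emph{system} if
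\begin{itemize}
\item every finite subset lies in a finite closed subset, and
\item any three distinct elements can be listed as $w,v,u$ so that $u$ occurs in $g(w,v)$.
\end{itemize}
An \emph{embedding} is an injection that preserves $g$, and $D\subseteq D'$ for systems means that the inclusion is an embedding.

\begin{lemma}\label{lem:system}
Let $|X|=\aleph_1$. There are a system $W$ and a map $f:W\to X$ with the following property. For all finite systems $D\subseteq D'$, every embedding $e:D\to W$ and every map $c:D'\setminus D\to X$, there is an embedding $e':D'\to W$ extending $e$ such that $f\circ e'$ extends $c$.
\end{lemma}
\begin{proof}
We first meet one such requirement over a countable system $V$. Identify $D$ with $e(D)$, and assume that $D'\cap V=D$. Write $V$ as the union of finite closed sets $D=V_0\subseteq V_1\subseteq\cdots$. For $d\in D'\setminus D$ and $w\in V_k\setminus V_{k-1}$, let $g(d,w)$ and $g(w,d)$ enumerate $V_k\cup D'$. Each set $V_k\cup D'$ is then closed.

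Consider three distinct points that do not all lie in $V$ and do not all lie in $D'$. They include some $d\in D'\setminus D$ and some $w\in V_k\setminus V_{k-1}$. If $k$ is chosen as large as possible, the third point occurs in $g(d,w)$. So $V\cup D'$ is a system, and we extend $f$ to it by $c$.

Starting from the empty system, we now build a chain of length $\omega_1$ of countable systems contained in $\omega_1$. Up to isomorphism there are $\aleph_1$ requirements $(D,D',e,c)$ with $e:D\to\omega_1$. List each unboundedly often, and meet it whenever $e$ is an embedding into the current system. The union of the chain has the required property.
\end{proof}

\begin{lemma}\label{lem:model}
Assume CH. Then $\sigma$ holds in a probability structure that is $\F$-measurable for every fragment $\F$.
\end{lemma}
\begin{proof}
Take $X$ from Lemma \ref{lem:sierpinski} and $W,f$ from Lemma \ref{lem:system}. The map $f$ is onto, as we see by taking $D$ empty and $D'$ a single point. The domain is the disjoint union of $\omega$, $X$ and $W$. Give $n\in\omega$ the mass $2^{-n-2}$, give $B\cap X$ the measure $\lambda(B)/2$ for Borel $B$, and let all subsets of $W$ be null. Interpret the remaining symbols as follows:
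\begin{itemize}
\item $E(y,n)$ holds if $n\in\omega$, and either $y\in X$ and $y(n)=1$, or $y$ is the point $0\in\omega$;
\item $C(y,n)$ holds if $n\in\omega$, $y\in X$, and $y$ does not begin with $n+1$ zeros;
\item $R(w,v,n,u)$ holds if $w,v\in W$, $n\in\omega$, and $u$ is the $n$th entry of $g(w,v)$.
\end{itemize}
The atoms are the points of $\omega$. The set $E(\cdot,n)$ has measure $\frac12$, and $C(\cdot,n)$ has measure $\frac12-2^{-n-2}$. So $\sigma$ holds, with the length of $g(w,v)$ as the witness $b$ in (S5).

It remains to prove measurability. Call $S\subseteq\omega^j\times X^k\times W^l$ \emph{tame} if for each $\bar n\in\omega^j$, each finite system $D$ and each $\bar d\in D^l$ there is a relatively Borel set $S_{\bar n,D,\bar d}\subseteq X^k\times X^D$ such that
\[
(\bar n,\bar x,e(\bar d))\in S\iff(\bar x,f\circ e)\in S_{\bar n,D,\bar d}
\]
for all $\bar x\in X^k$ and all embeddings $e:D\to W$. We show by induction that every formula defines a tame set, however its variables are distributed among the three sorts.

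The atomic formulas define tame sets. Tameness is preserved by complements and countable unions, and hence by quantification over $\omega$. By Lemma \ref{lem:sierpinski} it is preserved by quantification over $X$.

Consider quantification over $W$. There is $w\in W$ with $(\bar n,\bar x,e(\bar d),w)\in S$ if and only if there are a finite system $D'\supseteq D$, an element $d'\in D'$ and a map $c:D'\setminus D\to X$ such that
\[
(\bar x,(f\circ e)\cup c)\in S_{\bar n,D',\bar dd'}.
\]
In one direction we take a finite closed set containing $e(D)$ and $w$. In the other we use Lemma \ref{lem:system}. There are countably many pairs $(D',d')$ up to isomorphism over $D$, and the quantifier on $c$ is a finite string of quantifiers over $X$. So the condition on $(\bar x,f\circ e)$ is relatively Borel.

Finally, suppose that $\phi(\bar y,\bar z)$ defines tame sets, and give $\bar z$ a value $(\bar n,\bar x,e(\bar d))$. The tuples $\bar y$ with a coordinate in $W$ form a null set. Divide the others into countably many pieces, according to which coordinates lie in $\omega$ and what their values are.

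On a piece with $q$ coordinates in $X$, the formula defines the trace on $X^q$ of the section at $(\bar x,f\circ e)$ of a fixed Borel set. This trace belongs to the product $\sigma$-algebra. Its measure is a constant, depending on the piece, times the $\lambda^q$-measure of the section, since this is true of rectangles. Hence the set defined by $\phi$ is measurable, and by Fubini's theorem its measure is the restriction of a Borel function of $(\bar x,f\circ e)$. So the probability quantifiers preserve tameness.

Every tuple of parameters has the form $(\bar n,\bar x,e(\bar d))$. The last argument therefore also shows that all definable sets are measurable.
\end{proof}

Derivability in our calculi is defined by closure under a countable set of rules. It is therefore absolute between the universe and its forcing extensions.

\begin{theorem}[Independence]\label{thm:independence}
The following hold in ZFC.
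\begin{enumerate}
\item The sentence $\neg\sigma$ is not derivable in $\cK$, $\cO$ or $\cC$, over any fragment. If $\non>\aleph_1$, it is valid.
\item Under Martin's axiom, each of the three completeness statements of Theorem \ref{thm:completeness} is equivalent to CH.
\item For neither semantics is there a $\Sigma^1_2$ formula, even with real parameters, that defines the set of valid finitary sentences in the signature of $\sigma$ in every forcing extension.
\item For each of the three calculi, $\Gamma\vdash\phi$ if and only if $\phi$ is a consequence of $\Gamma$, in the corresponding semantics, in every forcing extension.
\end{enumerate}
\end{theorem}
\begin{proof}
There is a forcing extension satisfying CH, and there is one satisfying Martin's axiom and $2^{\aleph_0}>\aleph_1$ \cite{Jech}.

In the first extension $\neg\sigma$ is not derivable, by Lemmas \ref{lem:model} and \ref{lem:sound}. (Any additional relation symbols can be interpreted as empty, and any constants as $0$.) By absoluteness it is not derivable in the ground model. Together with Lemma \ref{lem:nomodel}, this proves (1). Part (2) follows from (1) and Theorem \ref{thm:completeness}.

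The sentence $\neg\sigma$ is valid in the second extension and is not valid in the first. By Shoenfield's absoluteness theorem, a $\Sigma^1_2$ statement about it has the same truth value in both. This proves (3).

For (4), a derivable consequence holds in every extension, by soundness. Conversely, a consequence that holds in the first extension is derivable there by Theorem \ref{thm:completeness}, and hence is derivable.
\end{proof}

The theorems of a calculus with countably many formulas and a Borel set of rules, each with countably many premises, have a $\Pi^1_1$ definition with a real parameter. So part (3) shows that no such calculus avoids the dependence on set theory. In view of the form of $\sigma$, neither does forbidding $\forall$ and $\exists$ within the scope of probability quantifiers.

One might instead try to restrict the semantics. A probability structure is \emph{totally Borel} for $\F$ if its domain is a standard Borel space, its measure is a Borel measure, and all sets definable by formulas of $\F$ are Borel. Friedman's completeness theorem for the qualitative measure quantifier is stated for structures of this kind \cite{Steinhorn85}. In the infinitary quantitative logic they cannot even describe a sequence of fair coin tosses.

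\begin{proposition}
Let $\Gamma$ say that the unary predicates $U_0,U_1,\dots$ are independent events of probability $\frac12$. Then $\Gamma$ is consistent in $\cK$ over every fragment. However, there is a computable infinitary formula $\gamma$ such that $\Gamma$ has no totally Borel model for any fragment containing $\gamma$.
\end{proposition}
\begin{proof}
For consistency we may assume CH, by absoluteness. Take the set $X$ of Lemma \ref{lem:sierpinski} with the trace of $\lambda$, and let $U_n(x)$ mean $x(n)=1$. By that lemma and Fubini's theorem, every definable set is relatively Borel, and hence measurable. So $\Gamma$ is consistent by Lemma \ref{lem:sound}.

In a model $M$ of $\Gamma$, let $u(x)\in2^\omega$ record the truth values of the $U_n(x)$. Let $s(x,y)=u(x)+u(y)$, with addition modulo $2$ in each coordinate. Fix a lightface $\Pi^0_2$ set $G\subseteq2^\omega\times2^\omega$ whose projection $A$ to the first coordinate is not Borel. The condition
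\[
\exists x'\,\exists y'\ \bigl(s(x,y),s(x',y')\bigr)\in G
\]
is expressed by a computable infinitary formula $\gamma(x,y)$.

Suppose that $M$ is totally Borel for a fragment containing $\gamma$. Then $u$ is Borel and carries $\mu$ to $\lambda$. Its range is analytic, hence measurable, and so has measure $1$. The range therefore meets each of its translates, which means that $s$ is onto. Thus $\gamma$ defines $s^{-1}A$. Since this set is Borel, both $A$ and its complement are analytic. By Suslin's theorem $A$ is Borel, a contradiction.
\end{proof}

\end{document}
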